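\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newenvironment{pf}{\noindent{\em Proof.}\ }{\hfill$\Box$\medbreak}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc On the classification of conservative systems on a sphere of revolution with an integral of fourth degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} {\small The cases of Kovalevskaya and Goryachev and the examples of Hadeler and Selivanova are conservative systems on $S^2$ with a metric of revolution, a potential that is not rotationally symmetric, and an integral of fourth degree in momenta. We find all systems with these properties whose metric has a non-closed geodesic. Nothing is assumed about the form of the potential or of the integral. The answer is one explicit family with five essential parameters. For an integral of arbitrary degree $n\ge2$ we prove that the potential is a trigonometric polynomial of degree at most $n-2$ in the angle of rotation.}

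\section{Introduction}

A smooth Riemannian metric $g$ and a smooth function $V$ on $S^2$ define a {\it conservative system} on $T^*S^2$, with the Hamiltonian
$$H=K+V,\qquad K=\sum g^{ij}p_ip_j .$$
All integrals in this paper are polynomials in momenta with smooth coefficients. An integral is {\it nontrivial} if it is not a polynomial in $H$. Its even and odd parts are again integrals. Its leading part is a {\it Killing tensor}, that is, a homogeneous polynomial which commutes with $K$. By an {\it integral of fourth degree} we mean one whose leading part has degree four and is not a constant multiple of $K^2$.

We call $g$ a {\it metric of revolution} if it is preserved by an effective action of the circle. The word {\it invariant} always refers to this action. An invariant potential gives a linear integral, so only non-invariant potentials are of interest.

\medbreak
The classical examples with an integral of fourth degree are due to Kovalevskaya \cite{Kov} and Goryachev \cite{Gor}. Selivanova \cite{Se} found further ones, and Hadeler and Selivanova \cite{HS} extended them to a two-parameter family. In all of these $g$ is a metric of revolution. Large families of local examples were later constructed by Yehia \cite{Y1,Y2} and by Yehia and Hussein \cite{YH}. Valent \cite{Va} studied potentials of the form $V_0+V_1\cos\varphi$, with $V_0,V_1$ invariant, and the surfaces on which they are defined. Each of these constructions starts from an ansatz, and so does not say which other systems exist. The classification problem is posed in \cite[Problem 3.1]{BMMT}.

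\medbreak
Our purpose is to solve this problem in degree four for metrics of revolution. On the unit sphere in ${\mathbb R}^3$, with spherical coordinates $\theta,\varphi$, put $\zeta=x_1+ix_2$ and $\xi=|\zeta|^2=\sin^2\theta$. Consider
\begin{equation}\label{H}
H=\frac{(1+\tau\xi)\,p_\theta^2+(\xi^{-1}+\tau\xi)\,p_\varphi^2-U}{c_0+c_1\xi},
\end{equation}
$$U=a_0+a_1\xi+\sigma x_3\Re(\kappa_1\zeta)+(1-\tau+2\tau\xi)\Re(\kappa_2\zeta^2).$$
Here $\kappa_1,\kappa_2$ are complex constants and $\tau,a_0,a_1,c_0,c_1$ are real constants. They are called {\it admissible} in the following two cases, in which we also define $\sigma$:
\begin{equation}\label{adm}
\begin{array}{llll}
\tau>-1,& c_0>0,\ c_0+c_1>0,& &\sigma=\sqrt{1+\tau\xi};\\
\tau=-1,& c_0=-c_1>0,& a_1=-a_0,&\sigma=x_3 .
\end{array}
\end{equation}

We prove that {\it if a metric of revolution has a non-closed geodesic and the potential is not invariant, then an integral of fourth degree exists if and only if the system belongs to the family} (\ref{H}) (Theorem \ref{main}). We give the integral explicitly, show that there is none of lower degree, and decide when two members of the family coincide. The systems of \cite{HS} are those with $\tau\ne0$ and $a_0=a_1=\kappa_2=0$.

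Parts of the family are known, at least locally. For $\kappa_2=0$ see \cite{Va,Y1}. If $\bar\kappa_1^2\kappa_2$ is real, the system falls under the ansatz of \cite{Y2}. For $\tau=0$ it is obtained from the Neumann system by a change of time. The main new point is that the list is complete.

\section{The examples}

Let $g=\lambda(y)(dy^2+d\varphi^2)$. We write $p=p_y$, $s=p_\varphi$, and a prime for $d/dy$. By Maupertuis's principle the trajectories of energy $E$ are, after a change of time, the solutions of
\begin{equation}\label{mau}
\dot y=p,\quad \dot\varphi=s,\quad \dot p=\tfrac12\Lambda_y,\quad \dot s=\tfrac12\Lambda_\varphi,\qquad p^2+s^2=\Lambda:=\lambda(E-V).
\end{equation}
The following criterion is a form of the one used in \cite{Se,HS,Y1}.

\begin{prop}\label{crit}
Let $\alpha$ be a constant and let $A,B,C$ be functions of $y,\varphi$. In the region $\Lambda>0$, the function $\alpha s^4+As^2+Bps+C$ is an integral of (\ref{mau}) if and only if
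\begin{equation}\label{sys}
\begin{array}{ll}
A_y+B_\varphi=0,& B_y-A_\varphi=2\alpha\Lambda_\varphi,\\[1mm]
C_y=-\frac12B\Lambda_\varphi,\quad& C_\varphi=-A\Lambda_\varphi-B_y\Lambda-\frac12B\Lambda_y .
\end{array}
\end{equation}
\end{prop}

\begin{pf}
Differentiate along (\ref{mau}) and replace $p^2$ by $\Lambda-s^2$. The four equations are the coefficients of $ps^2$, $s^3$, $p$ and $s$.
\end{pf}

For $\tau\ge-1$ put
$$u=\sigma\cot\theta,\qquad R=\xi^{-1}+\tau\xi,\qquad T=1-\tau+2\tau\xi .$$
Define $y\in{\mathbb R}$ by $dy=-\sqrt{R/\sigma^2}\,d\theta$, with $y=0$ on the equator. The metric of (\ref{H}) then has $\lambda=(c_0+c_1\xi)/R$. Moreover
$$U=a_0+a_1\xi+\xi u\,\ell+\xi T\,q,\qquad \ell=\Re(\kappa_1e^{i\varphi}),\quad q=\Re(\kappa_2e^{2i\varphi}).$$
The definitions give $u^2=R-T$, and differentiation gives
\begin{equation}\label{id}
\xi_u=-\frac{2\xi u}{R},\qquad u'^2=R,\qquad u''=u-\frac{2\tau\xi u}{R},\qquad u'p=-\sigma p_\theta .
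\end{equation}
Since $u^2+1-\tau=\xi^{-1}-\tau\xi$, we also have
\begin{equation}\label{ode}
u'^4=R^2=u^4+2(1-\tau)u^2+(1+\tau)^2 .
\end{equation}
For $\tau>-1$ the function $u(y)$ is an odd diffeomorphism of ${\mathbb R}$, and for $\tau=0$ it is $\sinh y$. For $\tau=-1$ it is even and has a double zero at $y=0$.

Let $J$ be the angular momentum. Thus $J_3=s$ and $Z:=J_1+iJ_2=e^{i\varphi}(ip_\theta-s\cot\theta)$. Put $Q=\xi q=\Re(\kappa_2\zeta^2)$.

\begin{theo}\label{ex}
For admissible parameters, (\ref{H}) is a real-analytic conservative system on $S^2$, and it has the integral
\begin{equation}\label{F}
\begin{split}
F={}&\tau(J_3^2-Q)^2-(a_1+c_1H)(J_3^2-Q)+\sigma^2\Re(\kappa_2Z^2)+\sigma J_3\Re(\kappa_1Z)\\
&+\sigma x_3\Re(\bar\kappa_1\kappa_2\zeta)-|\kappa_2|^2\sigma^2x_3^2-\tfrac14\bigl(\Im(\kappa_1\zeta)\bigr)^2 .
\end{split}
\end{equation}
Its quartic part is $\tau s^4-c_1Ks^2$, so $F$ is of fourth degree unless $\tau=c_1=0$.
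\end{theo}

\begin{pf}
The quadratic form in the numerator of (\ref{H}) is
$$|J|^2+\tau\bigl((x_1J_2-x_2J_1)^2+\xi J_3^2\bigr).$$
It is analytic, and it is positive definite for $\tau>-1$. For $\tau=-1$ the factor $1-\xi$ cancels, and
\begin{equation}\label{gor}
c_0H=|J|^2+J_3^2-a_0-\Re(\kappa_1\zeta)-2\Re(\kappa_2\zeta^2).
\end{equation}
In both cases $H$ and $F$ are analytic on $T^*S^2$.

Replacing $a_j$ by $a_j+Ec_j$ turns the level $H=E$ into the level $H=0$. So it suffices to treat $E=0$, where $\Lambda=U/R$. By continuity we may stay away from the poles and the equator. Put $h=uq_\varphi-\ell_\varphi$ and
$$\alpha=\tau,\quad A=-a_1-u\ell+(2u^2+1-\tau)q,\quad B=u'h,\quad C=-\tfrac14\xi h^2-a_0q-q^2 .$$
We have $h_\varphi=\ell-4uq$ and $\Lambda_\varphi=\xi(u\ell_\varphi+Tq_\varphi)/R$. By (\ref{id}),
\begin{gather*}
A_y=-u'h_\varphi,\qquad C_u=\frac{\xi h}{2R}(uh-Rq_\varphi)=-\tfrac12h\Lambda_\varphi,\\
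B_y-A_\varphi=(u-u'')\ell_\varphi+(uu''+R-2u^2-1+\tau)q_\varphi=2\tau\Lambda_\varphi .
\end{gather*}
These are the first three equations (\ref{sys}). The fourth one reads
$$-\tfrac12\xi hh_\varphi-(a_0+2q)q_\varphi+A\Lambda_\varphi+q_\varphi U+\tfrac12hU_u=0,$$
where $RU_u/\xi=-2a_1u+(T-u^2)\ell-2u(T+2\tau\xi)q$. Multiply its left side by $R/\xi$. The terms with $a_0q_\varphi$ and $a_1\ell_\varphi$ cancel. The coefficients of $a_1q_\varphi$, $\ell\ell_\varphi$, $\ell q_\varphi$, $q\ell_\varphi$ are $R-T-u^2=0$ multiplied by $1$, $\frac12$, $\frac u2$, $-2u$ respectively. The coefficient of $qq_\varphi$ is
$$2Ru^2-2R(R-\tau\xi)+(2u^2+1-\tau)T+RT-u^2(T+2\tau\xi),$$
which equals $T(1-\tau+2\tau\xi-T)=0$. Hence $\tau s^4+As^2+Bps+C$ is an integral on the level $H=0$.

On that level $a_0=\sigma^2p_\theta^2+Rs^2-a_1\xi-\xi u\ell-\xi Tq$. Substitute this in $C$, and use $u'p=-\sigma p_\theta$, $\xi T-1=\tau\xi^2-\xi u^2$ and
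\begin{gather*}
\Re(\kappa_1Z)=\ell_\varphi p_\theta-\ell s\cot\theta,\qquad
\Re(\kappa_2Z^2)=q(s^2\cot^2\theta-p_\theta^2)-q_\varphi p_\theta s\cot\theta,\\
q^2+\tfrac14q_\varphi^2=|\kappa_2|^2,\qquad \ell q+\tfrac12\ell_\varphi q_\varphi=\Re(\bar\kappa_1\kappa_2e^{i\varphi}).
\end{gather*}
The result is (\ref{F}).
\end{pf}

\section{Integrals of arbitrary degree}

Now let $g$ be any metric of revolution. By uniformization $g=\lambda(y)(dy^2+d\varphi^2)$, where $z=e^{y+i\varphi}$ and $1/z$ are smooth coordinates at the two poles. A function on $T^*S^2$ has {\it order} $k$ if the rotation through an angle $\psi$ multiplies it by $e^{ik\psi}$. We write $G_k$ for the Fourier component of order $k$ of $G$. Near $z=0$, a smooth function on $S^2$ of order $k\ge0$ is $z^k$ times a smooth function of $|z|^2$.

Let $G$ be a homogeneous polynomial in momenta of order $k$. On the level $K=1$, where $p^2=\lambda-s^2$, it has the form $(M+pN)e^{ik\varphi}$. Here $M,N$ are polynomials in $s$ with coefficients depending on $y$. The equation $\{K,G\}=0$ becomes
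\begin{equation}\label{kil}
M'+iksN=0,\qquad (\lambda-s^2)N'+\tfrac12\lambda'N+iksM=0 .
\end{equation}
It implies that $\Delta=M^2-(\lambda-s^2)N^2$ does not depend on $y$.

\begin{prop}\label{inv}
Every invariant Killing tensor is a polynomial in $K$ and $s$. If $g$ has a non-closed geodesic, then every Killing tensor is invariant.
\end{prop}

\begin{pf}
For $k=0$, both $M$ and $(\lambda-s^2)N^2$ are independent of $y$. The latter polynomial vanishes at all points $s=\sqrt{\lambda(y)}$, so $N=0$. This proves the first claim.

Suppose there is a nonzero Killing tensor $G$ of order $k\ne0$. Then $\Delta(s)\not\equiv0$, because $\lambda-s^2$ is not a square in ${\mathbb C}(s)$. If $s^2$ is a critical value of $\lambda$, then (\ref{kil}) gives $\Delta(s)=0$.

Hence a unit speed geodesic with $s\Delta(s)\ne0$ oscillates between two simple zeros of $\lambda-s^2$, and $G\neq0$ on it. The increment $\Theta$ of $\varphi$ during one oscillation therefore satisfies $e^{ik\Theta}=1$. So the geodesic is closed, with length at most $|k\Theta|\max\lambda/|s|$.

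Any other geodesic with $s\ne0$ is a limit of such geodesics through the same point, with slightly smaller $|s|$. In this approximating family $\Theta$ is continuous, hence constant. The lengths are thus bounded, and the limit is closed. The geodesics with $s=0$ are meridians. So all geodesics are closed.
\end{pf}

\begin{prop}\label{div}
Let $S\ne0$ be a polynomial in $K$ and $s$, homogeneous of degree $m+1$ in momenta. Let $G$ be a smooth homogeneous polynomial in momenta of degree $m$, and let $v$ be a function on $S^2$. If $G$ and $v$ have order $k>m$ and $\{K,G\}=Sv$, then $G=0$ and $v=0$.
\end{prop}

\begin{pf}
Up to a constant, $S$ is a product of factors $K$, $s^2-cK$ with $c\in{\mathbb C}\setminus\{0\}$, and $s$. We show that these factors can be cancelled from $G$ and $S$ one after another, the factors $s$ last. Since $\deg G<\deg S$, this gives $G=0$ and then $v=0$. The quadratic factors are nonzero forms at every point of $S^2$, so division by them preserves smoothness.

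Put $X=p-is=2zp_z$ and $Y=p+is$, and write
$$G=\sum_jg_j\,p_z^{m-j}p_{\bar z}^j=e^{ik\varphi}\sum_j\gamma_j(y)X^{m-j}Y^j .$$
The function $g_j$ has order $k+m-2j>0$. Therefore
\begin{equation}\label{gro}
\gamma_j=O\bigl(e^{(k-2j)y}\bigr)\qquad(y\to-\infty).
\end{equation}
The same argument at the other pole shows that all $\gamma_j$ are $O(e^{(2m-k)|y|})$ at both ends.

{\it The factor $K$.} Here we use the classical argument of Birkhoff and Kolokol'tsov \cite{Kol}. The coefficients of $p_z^{m+1}$ and $p_{\bar z}^{m+1}$ in the equation show that $g_0$ and $\bar g_m$ are holomorphic. As $g_m$ has positive order, $g_m=0$. Further, $g_0$ is a multiple of $z^{k+m}$, while smoothness at $z=\infty$ requires $g_0=O(|z|^{2m})$. So $g_0=0$, and $K$ divides $G$.

{\it The factor $s^2-cK$.} Fix $s_0$ with $s_0^2=c$. At $s=s_0$ the functions $M,N$ satisfy (\ref{kil}). The polynomial $M+pN$ is the remainder of $e^{-ik\varphi}G(p,s_0)$ on division by $p^2+c-\lambda$. So we must prove that $M=N=0$.

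On a component $I$ of $\{\lambda\ne c\}$ choose a continuous root $p=\sqrt{\lambda-c}$. The functions $G_\pm=M\pm pN$ satisfy
$$G_\pm'=\mp\, ik\,(s_0/p)\,G_\pm .$$
At an infinite end of $I$, $s_0/p$ tends to $i$ or $-i$ exponentially fast. Thus the nonzero solutions of one of these two equations grow like $e^{k|y|}$, and those of the other decay. Growth is impossible, since $2m-k<k$. Hence the constant $\Delta(s_0)=G_+G_-$ is zero.

Consequently, on every component $I$ one of $G_\pm$ vanishes identically. The other one equals $\pm2pN$ and tends to zero at both ends of $I$, finite or infinite. Its modulus is monotone. Indeed, $s_0/p$ is real only if $c$ is real and $\lambda>c>0$, and then it is real on all of $I$; so $\Im(s_0/p)$ does not change sign. It follows that $G_+=G_-=0$ on $I$. In the interior of $\{\lambda=c\}$, (\ref{kil}) gives $M=N=0$ directly. By continuity $M=N=0$ everywhere.

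{\it The factors $s$.} From now on only (\ref{gro}) is needed. At $s=0$, (\ref{kil}) shows that $M+\sqrt\lambda N=\lambda^{m/2}\sum\gamma_j$ is constant. By (\ref{gro}) it is $O(e^{(k-m)y})$ as $y\to-\infty$, so it is zero. Thus $X-Y=-2is$ divides $G$. The quotient has the coefficients $\gamma_0+\dots+\gamma_j$, which satisfy (\ref{gro}) again.
\end{pf}

Let $F$ be an even or odd integral of degree $n$ with leading part $P(K,s)$. Write $F=P(H,s)+G+\dots$, with $G$ homogeneous of degree $n-2$. The terms of degree $n-1$ in $\{H,F\}=0$ give
\begin{equation}\label{first}
\{K,G_k\}=-P_s(K,s)\,\{V_k,s\},\qquad k\in{\mathbb Z}.
\end{equation}

\begin{theo}\label{trig}
Let $g$ be a metric of revolution with a non-closed geodesic. If the system $H=K+V$ has a nontrivial integral of degree $n$, then $V_k=0$ for all $|k|>\max(n-2,0)$.
\end{theo}

\begin{pf}
We may assume that the integral is even or odd. After subtracting a polynomial in $H$, its leading part is $P(K,s)$ with $P_s\ne0$, by Proposition \ref{inv}. If its degree is one, (\ref{first}) gives $\{V,s\}=0$. Otherwise apply Proposition \ref{div} to (\ref{first}).
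\end{pf}

\section{The classification}

In this section we assume that all Killing tensors of degree four of $g$ are invariant. Multiplication by $K$ shows that the same holds in degree two. We also assume that $V$ is not invariant and that there is an integral $F$ of fourth degree.

Taking the even part and subtracting a multiple of $H^2$, we may write
$$F=\alpha s^4+(\beta H+A)s^2+Bps+DH+C,\qquad(\alpha,\beta)\ne(0,0),$$
where $\alpha,\beta$ are constants. In (\ref{first}) we have $G=As^2+Bps+DK$. By Proposition \ref{div}, $V_k=G_k=0$ for $|k|>2$. For $k\neq0$, (\ref{first}) and our assumption show that $G_k$ is determined by $\alpha$, $\beta$ and $V_k$. In particular $G_k=0$ if $V_k=0$.

Put $-\lambda V=\sum_{|k|\le2}w_k(y)e^{ik\varphi}$. We apply Proposition \ref{crit} for all large $E$, with $A+\beta E$ and $C+DE$ in place of $A$ and $C$, and compare powers of $E$. The mean of $A$ over $\varphi$ is a constant $\beta_0$. The mean of $B$ is a constant whose product with $\lambda'$ vanishes, so it is zero. The first equation (\ref{sys}) now gives
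$$A=\beta_0+\sum_{k\ne0}2k^2f_k(y)e^{ik\varphi},\qquad B=\sum_{k\ne0}2ikf_k'(y)e^{ik\varphi},\qquad f_{-k}=\bar f_k .$$
Write $L(f,w)=2f''w+f'w'$, so that $f'L(f,w)=(f'^2w)'$. The second equation (\ref{sys}), and the terms with $E$ in the last two, give for $k\ne0$
\begin{equation}\label{lin}
f_k''-k^2f_k=\alpha w_k,\qquad L(f_k,\lambda)+\beta w_k=\delta_k,
\end{equation}
with constants $\delta_k$. Eliminating $C$ from the remaining terms, we get for $m\neq0$
\begin{equation}\label{non}
\Bigl(m\beta_0w_m+\sum_{k+l=m}k\bigl(2klf_kw_l+L(f_k,w_l)\bigr)\Bigr)'+m\sum_{k+l=m}klf_k'w_l=0 .
\end{equation}

As $y\to\pm\infty$ we have $\lambda=\lambda_\pm e^{-2|y|}+O(e^{-4|y|})$ with $\lambda_\pm>0$, and $w_k=O(e^{-(|k|+2)|y|})$. For $k=1,2$ it follows from (\ref{lin}) that
\begin{equation}\label{asy}
f_k=\rho_k^\pm e^{k|y|}+O(e^{-k|y|}),\qquad \delta_1=0,\qquad \delta_2=4\lambda_\pm\rho_2^\pm .
\end{equation}
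All these expansions may be differentiated.

Denote by $k\in\{1,2\}$ the largest index with $w_k\not\equiv0$. Put
$$\hat f_1=u,\quad \hat w_1=\frac{\xi u}R,\qquad \hat f_2=u^2+\frac{1-\tau}2,\quad \hat w_2=\frac{\xi T}R,$$
regarded as functions of $y$ as in Section 2.

\begin{prop}\label{top}
There are $\tau\ge-1$ and $c_0,c_1$ as in (\ref{adm}) such that, after shifts of $y$ and $\varphi$,
$$\lambda=(c_0+c_1\xi)/R,$$
and $f_k$, $w_k$, $(\alpha,\beta)$ are nonzero real multiples of $\hat f_k$, $\hat w_k$, $(\tau,-c_1)$ respectively.
\end{prop}

\begin{pf}
We omit the index $k$. Put $\eta=-2fw-k^{-2}L(f,w)$. Then $\eta=O(e^{-2|y|})$, and (\ref{non}) for $m=2k$ says that $\eta'=2f'w$. Multiplying the definition of $\eta$ by $f'$ and integrating, we get
$$f'^2w+k^2f\eta=\mu$$
with a constant $\mu$. For $k=1$ the limit $y\to\infty$ gives $\mu=0$. Together with (\ref{lin}) this yields three more first integrals, as one checks by differentiation:
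\begin{gather}
f'^2=k^2f^2+e+\alpha\eta,\qquad \eta(k^2f^2+e)+\tfrac12\alpha\eta^2=2\mu f+\nu,\label{I}\\
\lambda f'^2=\delta f+\varepsilon-\tfrac12\beta\eta .\label{II}
\end{gather}

{\it Reality.} A real solution $(f,w)$ of (\ref{lin}) with $\delta=0$ and $\rho^+=\rho^-=0$ is zero. Indeed, $(2\alpha\lambda+\beta)f'^2-\beta k^2f^2$ is then constant, hence zero. If $\beta\ne0$, evaluate it at a maximum of $|f|$. If $\beta=0$, it gives $f'=0$. In both cases $f=0$, and then $w=0$.

For our solution we have $\lambda_\pm(\rho^\pm)^2=\varepsilon$ if $k=1$, by (\ref{II}), and $4\lambda_\pm\rho^\pm=\delta$ if $k=2$. Since $w\not\equiv0$, both $\rho^\pm$ are nonzero. After a shift of $\varphi$ they are real and $\rho^+>0$; for $k=2$ also $\rho^->0$. The imaginary parts of $f$ and $w$ then vanish by the previous paragraph.

{\it The case $\alpha=0$.} Here $f''=k^2f$ and $\eta f'^2=2\mu f+\nu$. If $k=1$, then $\nu\ne0$, so $f'$ has no zeros. After a shift, $f$ is a multiple of $\sinh y$. If $k=2$, then after a shift $f$ is a multiple of $\cosh2y$. Thus $f=\rho\hat f_k$ with $\tau=0$ and a constant $\rho>0$.

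{\it The case $\alpha\ne0$.} By (\ref{I}),
$$f'^4=\Pi(f):=(k^2f^2+e)^2+2\alpha(2\mu f+\nu).$$
For $k=1$ and real $f$, an equation of this type is the starting point of \cite{HS}. We follow $f$ backwards from $y=+\infty$. If $\Pi>0$ on ${\mathbb R}$, then $f$ is increasing, and so $k=1$.

Otherwise let $f_*$ be the largest real root of $\Pi$, and let $j$ be its multiplicity. If $j=4$, then $f=\rho^+e^{ky}$, contrary to $\rho^-\ne0$. So $j\le3$, and $f$ reaches $f_*$ at a finite point $y_0$. As $y\downarrow y_0$, $f-f_*$ is asymptotic to a positive multiple of $(y-y_0)^{4/(4-j)}$. Since $f$ is smooth, $j$ is $2$ or $3$, and $y_0$ is a strict local minimum. The equation then forces $f$ to be symmetric about $y_0$. In all cases $\Pi$ determines $f$ up to a shift of $y$.

Let $k=1$, so that $\Pi=f^4+2ef^2+b$. A multiple root $f_*>0$ would give $f=f_*\cosh(y-y_0)$ and $w=0$. Hence either $b>0$ and $e>-\sqrt b$, or $b=0$ and $e>0$. In both cases
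\begin{equation}\label{par}
e=\rho^2(1-\tau),\qquad b=\rho^4(1+\tau)^2
\end{equation}
for unique $\rho>0$ and $\tau\ge-1$. By (\ref{ode}), $f=\rho u$ after a shift.

Let $k=2$, and put $\chi=f-f_*$. As $\Pi$ has no cubic term, $\Pi=16\chi^2(\chi^2+4f_*\chi+b)$. The last factor is positive for $\chi>0$ and differs from $\chi^2$. Hence $2f_*=\rho(1-\tau)$ and $b=\rho^2(1+\tau)^2$ for unique $\rho>0$ and $\tau\ge-1$. By (\ref{ode}), $\chi=\rho u^2$ after a shift, that is, $f=\rho\hat f_2$.

For both values of $k$ we have $\tau\ne0$, since otherwise $\alpha w=f''-k^2f=0$.

{\it The functions $w$ and $\lambda$.} We claim that
$$\eta=\eta_0\,\xi\quad(k=1),\qquad \eta=\eta_0(1-\xi u^2)\quad(k=2),$$
where $\eta_0\ne0$, and that $\alpha\eta_0=2\tau\rho^2$ or $\alpha\eta_0=-8\tau\rho^2$ respectively. For $\alpha\ne0$ this follows from the first equation (\ref{I}), because $\eta\to0$ at the poles. For $\alpha=0$ it follows from $\eta f'^2=2\mu f+\nu$; when $k=2$, the right side vanishes at $y=0$ and so is a multiple of $u^2$. By (\ref{id}), $w=\eta'/(2f')$ is a multiple of $\hat w_k$.

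For $k=1$, (\ref{II}) reads $R\lambda=c_0+c_1\xi$, with $\beta\eta_0=-2c_1\rho^2$. For $k=2$ it expresses $u^2R\lambda$ as a linear combination of $1$, $u^2$ and $\xi u^2$. The constant term vanishes, as we see at $u=0$. So again $R\lambda=c_0+c_1\xi$, now with $\beta\eta_0=8c_1\rho^2$. In both cases $(\alpha,\beta)$ is a multiple of $(\tau,-c_1)$. The conditions (\ref{adm}) on $c_0,c_1$ follow from the positivity and smoothness of $g$; note that $R=0$ on the equator if $\tau=-1$.
\end{pf}

From now on we scale $F$ so that $(\alpha,\beta)=(\tau,-c_1)$. Where $u$ is a local coordinate, we have
\begin{equation}\label{Lu}
L(f,w)=2f_{uu}\,\omega+f_u\,\omega_u=\frac{(f_u^2\,\omega)_u}{f_u},\qquad \omega=Rw,
\end{equation}
and the primes written out in (\ref{non}) may be replaced by $d/du$.

\begin{prop}\label{low}
If $k=2$, then $f_1=\kappa u$ and $w_1=-2\kappa\hat w_1$ for some $\kappa\in{\mathbb C}$.
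\end{prop}

\begin{pf}
The second formula follows from the first one, (\ref{lin}) and (\ref{id}). Eliminating $w_1$ from (\ref{lin}), we get
$$\bigl(2\tau c_0-c_1(u^2+1-\tau)\bigr)f_{1,uu}-c_1uf_{1,u}+c_1f_1=0 .$$
If $c_1=0$, then $\tau\ne0$ and $f_1=\kappa u+\kappa'$. Here $\kappa'=0$, because $f_1''-f_1=\tau w_1\to0$ at the poles.

Let $c_1\ne0$ and put $\gamma=1-\tau-2\tau c_0/c_1$. Away from the zeros of $u^2+\gamma$, the solutions are spanned by $u$ and $\sqrt{|u^2+\gamma|}$, or by $u$ and $1/u$ if $\gamma=0$. If $\gamma\le0$, smoothness in $y$ leaves only $f_1=\kappa u$. This includes the case $\tau=-1$, in which $\gamma=0$.

There remains the case $\gamma>0$, $\tau>-1$, in which
$$f_1=\kappa u+\kappa'v,\qquad v=\sqrt{u^2+\gamma}.$$
Suppose $\kappa'\ne0$. The functions $f_j,w_j$ with $j\neq0$ are algebraic in $u$, and (\ref{non}) for $m=2$ determines $w_0$ by quadratures. We continue all of them analytically along a path to the point $u=i\sqrt\gamma$. There $v$ is a local parameter, and $\partial_u=(u/v)\partial_v$. We write $\phi\asymp v^j$ if $\phi/v^j$ has a finite nonzero limit, and we put $\omega_j=Rw_j$. Note that $f_{\pm1,u}\asymp v^{-1}$.

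If $\tau\ne0$, the quartic (\ref{ode}) has simple roots, so $R\asymp v^r$ with $r=0$ or $r=1$. The identity $2\tau R\lambda=c_1(R-v^2)$ gives $R\lambda\asymp v^r$. Moreover $\xi$, and hence $\omega_2$, is holomorphic in $v$. If $\tau=0$, then $R=v^2$, while $R\lambda\asymp v^{-2}$ and $\omega_2\asymp v^{-2}$. We compute $\omega_{\pm1}$ from $c_1w_{\pm1}=L(f_{\pm1},\lambda)$ and (\ref{Lu}). In every case
$$\omega_{\pm1}\asymp v^{-j},\qquad \omega_2=O(v^{1-j}),\qquad R^{-1}=O(v^{-2}),$$
where $j=3-2r$ for $\tau\ne0$ and $j=3$ for $\tau=0$. All these functions are meromorphic in $v$.

For $m=2$, (\ref{non}) integrates to
$$2L(f_2,w_0)=-L(f_1,w_1)-2f_1w_1-2\beta_0w_2-2\int f_{1,u}w_1\,du .$$
By (\ref{Lu}), $L(f_1,w_1)\asymp v^{-j-3}$. The other terms on the right are $O(v^{-j-2})$. Since $f_{2,u}$ is a nonzero multiple of $u$, one more integration gives
$$\omega_0\sim c\,v^{-j-1},\qquad \omega_{0,u}\sim-(j+1)\,c\,u\,v^{-j-3},\qquad c\ne0 .$$
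Hence $L(f_1,w_0)\sim-(j+3)\,c\,\kappa'u^2v^{-j-4}$.

On the other hand, (\ref{non}) for $m=1$ expresses $L(f_1,w_0)$ as a linear combination of
$$w_1,\quad f_2w_{-1},\quad f_{-1}w_2,\quad L(f_2,w_{-1}),\quad L(f_{-1},w_2)$$
and of primitives of $f_{2,u}w_{-1}$ and $f_{-1,u}w_2$. All of these are $O(v^{-j-2})$. This contradiction shows that $\kappa'=0$.
\end{pf}

We can now prove the main results.

\begin{theo}\label{main}
Let $g$ be a smooth metric of revolution on $S^2$ which has a non-closed geodesic or, more generally, whose Killing tensors of degree four are all invariant. Let $V$ be a smooth function which is not invariant.

Then the system $H=K+V$ has an integral of fourth degree if and only if a diffeomorphism of $S^2$ takes $H$ to the form (\ref{H}), with admissible parameters such that
\begin{equation}\label{nd}
(\tau,c_1)\ne(0,0),\qquad(\kappa_1,\kappa_2)\ne(0,0).
\end{equation}
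\end{theo}

\begin{pf}
Sufficiency is Theorem \ref{ex}. Conversely, suppose that the integral exists. By Propositions \ref{top} and \ref{low}, $\lambda$, $w_{\pm1}$ and $w_{\pm2}$ are the same as for a system (\ref{H}) with $a_0=a_1=0$ and with parameters satisfying (\ref{nd}). The integral (\ref{F}) of that system has the same $(\alpha,\beta)$, hence the same functions $f_j$. For it $w_0=0$ and $\beta_0=0$.

Subtracting the two equations (\ref{non}) with $m=k$, we find that
$$L(f_k,w_0)+\beta_0w_k$$
is constant. For $k=1$ this constant is zero, by the behaviour at the poles. This is the second equation (\ref{lin}), with $(w_0,\beta_0)$ in place of $(\lambda,\beta)$. As at the end of the proof of Proposition \ref{top}, it gives $Rw_0=a_0+a_1\xi$. If $\tau=-1$, then $a_0+a_1=0$, since $R$ vanishes on the equator.

Thus $H$ has the form (\ref{H}) in the coordinates $y,\varphi$. The identification of the two spheres by these coordinates is conformal, so it extends smoothly to the poles.
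\end{pf}

\begin{theo}\label{uni}
Let the parameters in (\ref{H}) be admissible and satisfy (\ref{nd}). Then the metric has a non-closed geodesic, and the system has no nontrivial integral of degree less than four.

Two such Hamiltonians are related by a diffeomorphism of $S^2$ if and only if they have the same $\tau,c_0,c_1,a_0,a_1$ and their pairs $(\kappa_1,\kappa_2)$ differ by a rotation $(\kappa_1,\kappa_2)\mapsto(e^{i\psi}\kappa_1,e^{2i\psi}\kappa_2)$, possibly followed by complex conjugation.
\end{theo}

\begin{pf}
A round metric satisfies $\lambda'^2=4\lambda^2(1-c\lambda)$ with a constant $c$. For (\ref{H}) we have
$$\lambda=\frac{\xi(c_0+c_1\xi)}{1+\tau\xi^2},\qquad \lambda'^2=\frac{4\xi^2(1-\xi)(1+\tau\xi)}{1+\tau\xi^2}\,\lambda_\xi^2 .$$
If $\tau\ne0$, then $\lambda$ has a simple pole in the $\xi$-plane at which $\lambda'^2$ has a pole of order five. If $\tau=0$, then $\lambda$ and $\lambda'^2$ are polynomials of degrees two and five. So the metric is not round. It is preserved by $x\mapsto-x$. By a theorem of Pries \cite{Pr}, a smooth metric on ${\mathbb R}P^2$ all of whose geodesics are closed has constant curvature. Hence there is a non-closed geodesic.

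Let $\tilde F$ be another even or odd integral, with $\tilde P$ and $\tilde G$ as in (\ref{first}). By (\ref{first}) and Proposition \ref{inv},
\begin{equation}\label{two}
\tilde P_s\,G_k=P_s\,\tilde G_k\quad(k\ne0),\qquad\text{where}\quad P_s=2s(2\tau s^2-c_1K).
\end{equation}
We also note that two non-proportional linear combinations of $s^2$ and $K$ are coprime at each point other than the poles.

By Theorem \ref{trig} there is no nontrivial integral of degree at most two, and a cubic one requires $\kappa_2=0$. Suppose $\tilde F$ is cubic. Then $G_1=\frac12\kappa_1\sigma sZ$ with $\kappa_1\ne0$, and $\tilde G_k=0$ for $|k|\ge2$. By (\ref{two}), after scaling $\tilde F$,
$$\tilde P_s=2\tau s^2-c_1K,\qquad \tilde G_1=\tfrac14\kappa_1\sigma Z .$$
The terms of degree zero and order two in $\{H,\tilde F\}=0$ give
$$\{V_1,\tilde G_1\}=c_1V_1\{V_1,s\},\qquad V_1=-\frac{\kappa_1\sigma x_3\zeta}{2(c_0+c_1\xi)} .$$
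We evaluate this on the equator. If $\tau>-1$, the right side vanishes and the left side does not. If $\tau=-1$, the left side vanishes and the right side does not. So there is no cubic integral.

Finally, consider an isometry between two of our systems which preserves the potentials. The metrics are not round, so it normalizes the circle action. Both functions $\lambda$ are even and tend to zero, so the isometry has the form $y\mapsto\pm y$, $\varphi\mapsto\pm\varphi+\psi$. Such maps act on the parameters as stated. We may therefore assume that one Hamiltonian has two representations (\ref{H}) in the same coordinates $y,\varphi$. Let $F,\tilde F$ be the corresponding integrals, and let $k$ be the largest index with $V_k\ne0$.

Suppose that $P_s$ and $\tilde P_s$ are not proportional. Then (\ref{two}) gives $G_k=\phi P_s/s$ with a function $\phi$, and (\ref{first}) becomes $\{K,\phi\}=-s\{V_k,s\}$. Hence $\phi_y=0$, and $V_k$ is a constant multiple of $e^{ik\varphi}/\lambda$. This is impossible, since $V_k$ is bounded and nonzero.

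So $G_k$ and $\tilde G_k$ are proportional, and so are the two functions $\hat f_k$. By (\ref{ode}), $\hat f_k$ up to a factor determines $\tau$; compare (\ref{par}). Then $R\lambda$ and $R\lambda V$ determine the other parameters.
\end{pf}

The family (\ref{H}) with $\tau>-1$ has nine real parameters. Rotations, an additive constant in $V$, and constant factors in $K$ and in $V$ remove four of them. By Theorem \ref{uni}, the other five are essential.

\section{The known cases}

For $\tau=-1$, (\ref{gor}) is the family of Goryachev, and for $\kappa_2=0$ it is the case of Kovalevskaya. With $c_0=1$, $a_0=\kappa_2=0$ and $\kappa_1$ real, the classical integral $|Z^2+\kappa_1\zeta|^2$ equals $H^2-4F$.

For $\tau>-1$, the function $\tilde u=u/\sqrt{1+\tau}$ satisfies
$$\tilde u'^4=1+a\tilde u^2+\tilde u^4,\qquad a=\frac{2(1-\tau)}{1+\tau}\in(-2,\infty).$$
This is the equation used in \cite{HS}. Let $\tau\ne0$ and $a_0=a_1=\kappa_2=0$. Then $c_1=0$ gives the first family of that paper. The second one, with its parameter denoted here by $p_0$, is obtained when $(c_0,c_1)$ is proportional to $(1-\tau+(1+\tau)p_0,\,2\tau)$. Thus each metric of \cite{HS} with non-constant curvature carries a five-dimensional space of potentials, modulo constants, with an integral of fourth degree.

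For $\tau=0$, $U$ is an arbitrary quadratic form in $x$. Every energy level of (\ref{H}) is then, up to a change of time, an energy level of a Neumann system, whose axes depend on the energy.

\medbreak
Two questions are not settled here. First, Theorem \ref{main} does not cover metrics of revolution with a non-invariant Killing tensor of degree four, such as the round metric and the metrics of Matveev and Shevchishin \cite{MS}. All their geodesics are closed. Some restriction is necessary, because on the round sphere every separable potential has a quadratic integral, and hence its square. Second, for $n\ge5$ Theorem \ref{trig} restricts the potential, but we do not know whether a system with a metric of revolution can have its first nontrivial integral in such a degree.

\end{document}
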